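# A short proof that 3-connected, essentially 9-connected line graphs are Hamilton-connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser and Vrána proved that every 3-connected, essentially 9-connected line graph is Hamilton-connected. Their proof rests on a structure theorem for quasigraphs in hypergraphs, established in a separate paper. We give a short proof from the Tutte–Nash-Williams theorem. The main step produces two edge-disjoint spanning trees by deleting suitable edges between vertices of degree 3 and suppressing their ends.

## 1. Introduction

A graph is *Hamilton-connected* if any two distinct vertices are the ends of a Hamilton path. It is *essentially $k$-connected* if it has more than $k$ vertices and deleting fewer than $k$ vertices never leaves two components that each contain an edge. Line graphs are taken of finite loopless graphs, which may have parallel edges.

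**Theorem 1** (Kaiser and Vrána [6]). *Every 3-connected, essentially 9-connected line graph is Hamilton-connected.*

**Previous work.** Lai, Shao, Wu and Zhou [9] proved that 3-connected, essentially 11-connected line graphs are hamiltonian. Yang, Lai, Li and Guo [15] showed that they are Hamilton-connected, and Li and Yang [10] lowered 11 to 10. Gu, Liu and Yu [2] used tree packing to reach essential connectivity 8 under the stronger assumption of 5-connectivity.

To my knowledge, 9 is still the best constant for 3-connected line graphs, and [6] contains the only proof. That proof passes to a hypergraph and applies a strengthening of the Skeletal Lemma of [5], proved in the companion paper [7]. It then discharges along the resulting quasigraph and analyses the partitions with few classes.

**What is new.** We prove Theorem 1 in full without hypergraphs, quasigraphs or any form of the Skeletal Lemma. The obstacle to the classical argument with two spanning trees is an edge $uv$ whose ends both have degree 3. We *split* such an edge: we delete it and suppress $u$ and $v$. There are two new ingredients.

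1. Splitting a suitable set of these edges produces two edge-disjoint spanning trees. This is Lemma 2, proved by a short induction.
2. The trail built from the trees can still be made to meet every split edge. If the tree used for connectivity passes through neither $u$ nor $v$, we put $uv$ itself into the trail and let the other tree correct the parities.

The remaining ideas are standard. The core of a graph is due to Shao [12], the parity correction to Jaeger [4], and the passage from trails to line graphs to Harary and Nash-Williams [3]. Our weights are a form of discharging, as in [2, 6]. The pattern of the induction (contract a set with small boundary, or else reduce locally) is familiar from arguments such as Thomassen's [13].

**Notation.** An edge *leaves* a vertex set $X$ if exactly one of its ends is in $X$, and $d(X)$ is the number of such edges. To *suppress* a vertex $u$ with exactly two edges $ua,ua'$ is to replace it by an edge $aa'$, which is a loop if $a=a'$. When $L(G)$ is 3-connected, the *core* of $G$ is obtained by deleting the vertices of degree at most 1, suppressing the vertices that have degree 2 in $G$, and discarding loops.

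**Quoted results.** We use two. The second, which is also used in [6], is needed only for cores with at most seven vertices.

**Theorem A** (Tutte [14], Nash-Williams [11]). *A graph has two edge-disjoint spanning trees if and only if, for every partition of its vertex set into $p\ge2$ parts, at least $2p-2$ edges join different parts.*

**Theorem B** (Lai, Liang and Shao [8, Lemma 3.3]; see also [1]). *If $L(G)$ is 3-connected and the core of $G$ has two edge-disjoint spanning trees, then $L(G)$ is Hamilton-connected.*

## 2. The splitting lemma

Theorem A asks for about two edges per part. We let each edge share 7 units between its ends, so each part should receive 14 units.

A *weighted graph* is a graph $H$ with a set of distinguished edges, called *links*, and an integer weight $w(x,e)\ge2$ for each non-loop edge $e$ and each end $x$ of $e$. The ends of links are called *link vertices*. We require:

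- **(W1)** The two weights of an edge sum to at most 7.
- **(W2)** Each end $u$ of a link is incident with exactly three edges, none a loop. The weight at $u$ is 3 on the link and 5 on the other two edges.

Those other two edges have weight 2 at their far ends, which therefore are not link vertices. Thus the links form an induced matching, and they can be split independently of one another.

For $X\subseteq V(H)$, let $w(X)$ be the sum, over the edges leaving $X$, of the weight at the end in $X$. A single link vertex has weight 13.

A link is *interior* to $X$ if $X$ contains its ends and all their neighbours. Call $X$ *good* if splitting some set of links interior to $X$ turns $H[X]$ into a graph with two edge-disjoint spanning trees.

**Lemma 2.** *Let $X$ be a nonempty vertex set in a weighted graph, with $w(X)\le16$. Suppose that every nonempty proper subset $Y$ of $X$, other than a single link vertex, has $w(Y)\ge14$. Then $X$ is good.*

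*Proof.* We use induction on $|X|$. The case $|X|=1$ is trivial.

**Case 1: some $Y\subsetneq X$ with $|Y|\ge2$ has $w(Y)\le16$.**

By induction, $Y$ is good. Contract $Y$ to one vertex, deleting the edges inside it. Keep the remaining links and weights, with one change: a link with exactly one end in $Y$ ceases to be a link, and its weight at the other end is raised from 3 to 4. The result is a weighted graph.

The image $X'$ of $X$ has weight $w(X)$. Each subset of $X'$ has at least the weight of its preimage, and a vertex outside $Y$ that has ceased to be a link vertex now has weight 14. Hence $X'$ is good by induction.

The links split for $X'$ are disjoint from $Y$ and interior to $X$. Split them in $H[X]$, together with the links split for $Y$. The subgraph arising from $H[Y]$ has two edge-disjoint spanning trees, and so does the graph obtained by contracting that subgraph. Combining the two pairs of trees shows that $X$ is good.

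**Case 2: Case 1 does not apply, and some link $uv$ is interior to $X$.**

Let the other edges at $u$ and $v$ be $ua,ua'$ and $vb,vb'$. Split $uv$, and give the new edges $aa'$ and $bb'$ weight 2 at both ends (loops need no weights). This is a weighted graph; denote its weights by $w'$. The set $X'=X\setminus\{u,v\}$ has $w'(X')=w(X)$.

Let $Y'$ be a nonempty proper subset of $X'$, other than a single link vertex. Form $Y\subsetneq X$ from $Y'$ by adding $u$ if $a,a'\in Y'$, and adding $v$ if $b,b'\in Y'$. The edge $aa'$ contributes to $w'(Y')$ exactly what $ua,ua'$ contribute to $w(Y)$, and likewise for $bb'$. So only the loss of $uv$ matters.

- If $uv$ does not leave $Y$, then $w'(Y')=w(Y)\ge14$.
- If $uv$ leaves $Y$, then $|Y|\ge2$, so $w(Y)\ge17$ because Case 1 does not apply. Hence $w'(Y')=w(Y)-3\ge14$.

By induction $X'$ is good, and therefore so is $X$.

**Case 3: no link is interior to $X$.**

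Let $\ell$ be the number of links with an end in $X$. Each of them has an end in $X$ that is incident with an edge leaving $X$. So the sum defining $w(X)$ has at least $\ell$ terms equal to 3 or 5, and all its terms are at least 2. As $w(X)\le16$, either $\ell\le4$, or $\ell=5$ and $w(X)=15$. In both cases
$$w(X)+\ell\le20.$$

Partition $X$ into parts $Y_1,\dots,Y_p$ with $p\ge2$. Suppose that $m$ edges join different parts, and that $k$ of these are links. At most $\ell+k$ parts are single link vertices, because a link that supplies two such parts is counted in both $\ell$ and $k$. These parts have weight 13, and the two weights of a link sum to 6. Therefore
$$14p-(\ell+k)\ \le\ \sum_{i=1}^p w(Y_i)\ \le\ w(X)+7m-k.$$
It follows that $7m\ge14p-20$, so the integer $m$ is at least $2p-2$. By Theorem A, $H[X]$ has two edge-disjoint spanning trees. ∎

## 3. Proof of Theorem 1

Let $L(G)$ be 3-connected and essentially 9-connected, where $G$ has no isolated vertices. Call a vertex set *thin* if it induces a subgraph of maximum degree at most 1. For $X\subseteq V(G)$, the hypotheses give:

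- **(G1)** If $X$ and its complement each induce at least one edge, then $d_G(X)\ge3$.
- **(G2)** If neither $X$ nor its complement is thin, then $d_G(X)\ge9$.

### Step 1. The core

Let $D$ be the set of vertices of degree at most 2 in $G$. Since $G$ has more than three edges, two adjacent vertices of $D$ would violate (G1). So $D$ is independent. Let $H$ be the core of $G$, with vertex set $V=V(G)\setminus D$. If $|V|=1$, then $L(G)$ is complete, so assume $|V|\ge2$.

For a nonempty proper subset $Y$ of $V$, let $Y^*$ consist of $Y$ and its neighbours in $D$. Then $d_G(Y^*)=d_H(Y)$. Moreover, $G[Y^*]$ and $G-Y^*$ contain subdivisions of $H[Y]$ and $H-Y$, respectively. We obtain:

- **(H1)** $d_H(Y)\ge3$.
- **(H2)** If neither $Y$ nor $V\setminus Y$ is thin in $H$, then $d_H(Y)\ge9$.

Here (H2) is immediate from (G2). For (H1), both $Y^*$ and its complement contain a vertex of degree at least 3 in $G$. If $d_G(Y^*)\le2$, both would induce an edge, contrary to (G1).

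From now on $d$ refers to $H$. By (H1), $H$ has minimum degree at least 3, so every thin set $Z$ in $H$ has $d(Z)\ge2|Z|$.

### Step 2. Small cores

Suppose $|V|\le7$. By Theorem B it suffices to show that $H$ has two edge-disjoint spanning trees. If it does not, Theorem A gives a partition into $p\ge2$ parts with $m\le2p-3\le11$ edges between them. By refining the partition, we may assume that the parts are connected. Contracting them gives a graph $R$ that again satisfies (H1) and (H2). From $3p\le2m\le4p-6$ we get $p\ge6$.

Take a three-vertex path in $R$, and let $Z$ be the set of the other $p-3$ vertices. If $Z$ is not thin, then $m\ge2+2+9$ by (H2). If $Z$ is thin, then at least $\frac52|Z|$ edges meet it, so $m\ge2+\frac52(p-3)>2p-3$. Both are contradictions.

We may therefore assume $|V|\ge8$.

### Step 3. Local structure

If $xy$ and $xz$ are distinct edges of $H$ (possibly $y=z$), then
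$$d(x)+d(y)+d(z)\ge13. \tag{1}$$
Otherwise at most 8 edges leave $\{x,y,z\}$, which is not thin. By (H2) its complement is thin. But the complement has at least five vertices, so at least 10 edges leave it.

Define the *links* of $H$ to be the edges whose ends both have degree 3 in $H$. We claim that
$$\text{no link vertex has a neighbour in } D \text{ in the graph } G. \tag{2}$$
Let $Y=\{u,v\}$, where $uv$ is a link. Since $d(Y)\le4$ and $|V\setminus Y|\ge6$, the set $V\setminus Y$ is not thin. Hence the complement of $Y^*$ is not thin in $G$, and (G2) shows that $Y^*$ is thin. As $G[Y^*]$ is connected, $Y^*=Y$. This proves (2).

### Step 4. The weights

Weight the edges of $H$ as follows.

- An edge joining a vertex of degree 3 to a vertex of degree at least 5 gets weight 5 at the former and 2 at the latter.
- Any other edge with ends of different degrees gets weight 4 at the end of smaller degree and 3 at the other end.
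- An edge with ends of equal degree gets weight 3 at both ends.

Then (W1) holds, and (W2) follows from (1).

Every vertex $x$ that is not a link vertex has weight at least 14. Indeed, by (1), a vertex of degree 3 or 4 has at most one edge to vertices of degree at most 4. Similarly, a vertex of degree 5 or 6 has at most one edge to vertices of degree 3. This gives the following bounds.

| $d(x)$ | 3 | 4 | 5 or 6 | at least 7 |
|---|---|---|---|---|
| lower bound on $w(\{x\})$ | $5+5+4$ | $4+4+4+3$ | $3+3+3+3+2$ | $7\cdot2$ |

By (1), $H$ has a vertex $r$ of degree at least 5. We claim that
$$w(Y)\ge14\ \text{ for every nonempty } Y\subseteq V\setminus\{r\} \text{ other than a single link vertex.} \tag{3}$$
It remains to check this for $|Y|\ge2$.

- If $Y$ is thin, each of its vertices contributes at least $13-5=8$ to $w(Y)$.
- If $V\setminus Y$ is thin, at least four edges join $r$ to $Y$, and each contributes at least 3. A fifth edge goes to $Y$ from $r$ or from the neighbour of $r$ in $V\setminus Y$. So $w(Y)\ge4\cdot3+2$.
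- If neither set is thin, then $w(Y)\ge2d(Y)\ge18$ by (H2).

### Step 5. Two spanning trees

**Claim.** *For every edge $f$ of $H$ there is a set $S$ of links, none sharing a vertex with $f$, such that splitting $S$ in $H-f$ gives a graph with two edge-disjoint spanning trees.*

Subdivide $f$ by a new vertex $z$, and join $z$ to $r$ by two further edges. Give these two edges weight 4 at $r$, and give all four edges at $z$ weight 2 at $z$. The ends of $f$ keep their weights, unless $f$ was a link. In that case they cease to be link vertices, and their weights on the two halves of $f$ are raised to 4. We obtain a weighted graph $H^+$ with weights $w^+$, in which $H^+[V]=H-f$ and $w^+(V)\le8+8$.

Let $Y$ be a nonempty proper subset of $V$, other than a single link vertex of $H^+$. If $r\in Y$, then $w^+(Y)\ge8+2d(Y)\ge14$ by (H1). If $Y$ is a single former link vertex, then $w^+(Y)=14$. Otherwise $w^+(Y)\ge w(Y)\ge14$ by (3).

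By Lemma 2, $V$ is good in $H^+$. The ends of $f$ are adjacent to $z$, so they lie on no link interior to $V$. This proves the claim.

### Step 6. The Hamilton path

Let $e_1,e_2$ be distinct edges of $G$, and let $t_1$ be an end of $e_1$ in $V$. Let $f$ be the edge of $H$ arising from $e_1$ if there is one, and any edge of $H$ at $t_1$ otherwise. Take $S$ as in Step 5. Let $K$ be the vertex set of the split graph, that is, $V$ without the ends of the links in $S$. Then $t_1\in K$ and $e_1\notin S$.

By (2), the links in $S$ are edges of $G$. Since $D$ is independent and the links form an induced matching, (2) also shows that
$$\text{every edge of } G \text{ outside } S \text{ has an end in } K. \tag{4}$$

Using the two trees, partition all the edges of the split graph into two connected spanning subgraphs. Undo the suppressions, both those from splitting and those from forming the core. This gives edge-disjoint connected subgraphs $A$ and $B$ of $G$ with the following properties:

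- both contain $K$, and neither uses an edge of $S\cup\{e_1\}$;
- in each of them, the vertices outside $K$ have degree 2;
- each end of a link in $S$ lies in exactly one of them.

Choose an end $t_2$ of $e_2$, taking $t_2\in K$ if $e_2\notin S$. If $e_2\notin S$, then $t_2$ lies in both subgraphs and $e_2$ in at most one. If $e_2\in S$, then $e_2$ lies in neither and $t_2$ in one. So, exchanging $A$ and $B$ if necessary, we may assume
$$t_2\in V(B)\quad\text{and}\quad e_2\notin E(A).$$

For an edge set $F$, write $O(F)$ for the set of vertices of odd degree in $F$. Put
$$F=E(A)\cup\{uv\in S:\ u,v\notin V(A)\}.$$
The listed properties give $O(F)\subseteq V(B)$. Hence the symmetric difference $T=O(F)\,\triangle\,\{t_1\}\,\triangle\,\{t_2\}$ is a subset of $V(B)$ of even size. Pair up its vertices, join each pair by a path in $B$, and let $J$ be the symmetric difference of the edge sets of these paths. Then $O(J)=T$, so the disjoint union $Q=F\cup J$ satisfies
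$$O(Q)=\{t_1\}\,\triangle\,\{t_2\}. \tag{5}$$
If $e_2\in Q$, remove it from $Q$ and replace $t_2$ by the other end of $e_2$. Now (5) still holds, $Q$ contains $E(A)$, and $e_1,e_2\notin Q$.

Regard $Q$ as a graph whose vertices are those of $K$ and the ends of its edges. It contains $t_1$, and by (5) it contains $t_2$.

*The graph $Q$ is connected.* It contains the connected graph $A$, which contains $K$. By (4), every edge of $Q$ outside $S$ meets $K$. If an edge of $S$ lies in $Q$, then neither of its ends is $t_1$, so by (5) one of its ends has even degree in $Q$. That end has a second edge in $Q$, which leads to $K$.

*Every edge of $G$ has an end in $Q$.* For edges outside $S$, this is (4). An edge of $S$ has an end in $A$, or belongs to $Q$, or is $e_2$, which has the end $t_2$.

By (5) and connectedness, $Q$ has an Euler trail from $t_1$ to $t_2$, closed if $t_1=t_2$. List $e_1$, then the edges of this trail in order, then $e_2$. Insert each remaining edge of $G$ at a place where the trail visits one of its ends. Consecutive edges of the resulting list share a vertex, so the list is a Hamilton path of $L(G)$ from $e_1$ to $e_2$. ∎
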